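\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sph}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title[The second gap with slowly varying cubic trace]{The Second Gap for Minimal Hypersurfaces in the Unit Sphere with Slowly Varying Cubic Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

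\begin{document}

\begin{abstract}
Consider a closed oriented minimal hypersurface $M^n$, $n\ge3$, immersed in the unit sphere, on which $S=|h|^2$ is a constant greater than $n$, and let $f_3=\tr(h^3)$. We show that there is $\varepsilon_0>0$, independent of the dimension, such that $|\nabla f_3|\le\varepsilon_0S^2$ implies $S\ge2n$, with equality only for Cartan's minimal hypersurfaces. This was previously known for constant $f_3$. With no assumption on $f_3$, we bound the deficit $2n-S$ in terms of the variance of $f_3$. The unrestricted second gap problem is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected oriented minimal hypersurface immersed in $\Sph^{n+1}(1)$, with shape operator $h$, and put
\[
S=|h|^2,\qquad f_r=\tr(h^r).
\]
By the Gauss equation, $M$ has constant scalar curvature exactly when $S$ is constant. Chern conjectured that such constants form a discrete set in each dimension. All known examples are isoparametric, and for these $S\in\{0,n,2n,3n,5n\}$ by M\"unzner's theorem \cite{Munzner}.

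No constant value lies in $(0,n)$ \cite{Simons}, and $S=n$ occurs only for the Clifford hypersurfaces \cite{CdCK,Lawson}. The second gap problem asks whether $S>n$ forces $S\ge2n$. Peng and Terng proved this for $n=3$ \cite{PT}, where Chang later showed that $M$ is isoparametric \cite{Chang}. For $n\ge4$ the problem is open. The lower bound for $S/n$ was raised to $4/3$ by Yang and Cheng \cite{YangCheng}, to $10/7$ by Suh and Yang \cite{SuhYang}, to $85/59$ by Chen \cite{Chen}, to $3/2$ by Cheng, Li, Wei and Yin \cite{CLWY}, and to $8/5$ by Li, Xu, Xu and Zhao \cite{LXXZ}.

More is known if $f_3$ is also constant. In dimension four, He, Xu and Zhao proved that $M$ is then isoparametric \cite{HXZ}. In arbitrary dimension, after the estimates in \cite{YangCheng,CWY}, the sharp bound $S\ge2n$ was obtained by Guan \cite{Guan} and by Ge, Tan, Yan and Zhang \cite{GTYZ}. These two papers are the closest to the present one. Their hypothesis is a third equation added to an already overdetermined system. We replace it by an inequality which is uniform in the dimension.

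\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $M^n$, $n\ge3$, be a closed connected oriented minimal hypersurface immersed in $\Sph^{n+1}(1)$, with constant $S>n$. Suppose that
\[
\max_M|\nabla f_3|\le\varepsilon_0S^2
\qquad\text{or}\qquad
\max_Mf_3-\min_Mf_3\le\varepsilon_0S^{3/2}.
\]
Then $S\ge2n$. Equality holds if and only if $M$ is locally congruent to a Cartan minimal hypersurface with three distinct principal curvatures, in which case $n\in\{3,6,12,24\}$.
\end{theorem}

The powers of $S$ are the natural ones, since $|\nabla f_3|\le3S^2$ and $|f_3|\le S^{3/2}$ always hold. The first hypothesis places no restriction on the range of $f_3$. The theorem shows that on any counterexample to the second gap, both the gradient and the oscillation of $f_3$ must reach a fixed fraction of these bounds.

The first step is an estimate with no hypothesis on $f_3$. We write $\fint_M$ for the mean value.

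\begin{theorem}\label{thm:deficit}
There is an absolute constant $K_0$ such that every closed connected oriented minimal hypersurface $M^n$, $n\ge3$, immersed in $\Sph^{n+1}(1)$ with constant $S\in(n,2n]$ satisfies
\[
S^2(2n-S)+\fint_Mf_3^2\le K_0\min\left\{\frac1S\fint_M|\nabla f_3|^2,\ \fint_M\Bigl(f_3-\fint_Mf_3\Bigr)^2\right\}.
\]
\end{theorem}

We stress that these results do not solve the second gap problem in full. The constants $\varepsilon_0$ and $K_0$ are not computed, and we do not improve the unconditional bound $8n/5$.

Theorem~\ref{thm:deficit} follows the scheme of \cite{Guan,GTYZ}: a Weitzenb\"ock estimate for a cubic polynomial in $h$ is inserted into a completed square for $\nabla^2h$. Here the coefficients of that polynomial depend on the point, and we choose them so that the final scalar inequality is linear. The outcome is that a nonnegative quantity $\cN$, which vanishes only on Cartan's examples, is at most a constant multiple of the Dirichlet energy of $f_3$. By itself this gives only an approximate gap.

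The new ingredient is an inequality in the opposite direction. Where $f_4/S^2$ is small, the Hessian of $f_3$ is a multiple of $h$ up to an error of lower order than the defects measured by $\cN$. In high dimensions, Bochner's formula then bounds the Dirichlet energy of $f_3$ by a small multiple of $\cN$, so that $\cN=0$. The finitely many remaining dimensions are treated by compactness and by Solomon's computation of the nullity of Cartan's hypersurfaces \cite{Solomon}.

\section{The scalar defect and the cubic estimate}\label{sec:cubic}

Both theorems concern only the range $n<S\le2n$, which we assume from now on. Put
\[
t=\frac{S-n}S,\qquad s=1-2t,\qquad d=3-4t=1+2s,\qquad \nu=\frac1n,\qquad c=(1-t)\nu.
\]
By \cite{PT} for $n=3$ and \cite{YangCheng} for $n\ge4$, we have $1/4\le t\le1/2$.

\emph{In Sections~\ref{sec:cubic}--\ref{sec:gradient} the ambient metric is multiplied by $S$.} Thus $|h|=1$, the sphere has curvature $c$, and $f_r$ denotes the rescaled power sum. In a principal frame, $h_{ij}=\lambda_i\delta_{ij}$, the sectional curvatures are $c+\lambda_i\lambda_j$, and $\Ric=(1-t-c)I-h^2$. We write $|\cdot|$ for the Hilbert--Schmidt norm and $\|\cdot\|$ for the operator norm. The letter $K$ and the symbol $O(\cdot)$ involve only absolute constants; in particular they do not depend on $n$.

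For a completely symmetric tensor $Q$ and a symmetric two-tensor $X$, let $Q(X)$ be the contraction of $X$ with the first two indices of $Q$. Let $T=\nabla h$, which is completely symmetric by Codazzi, and let $U$ be the completely symmetric part of $\nabla T$. Set
\[
a=f_3,\qquad z=a^2,\qquad v=\tfrac13\nabla a=T(h^2),\qquad
\Phi=h^2-ah-\nu I,\qquad p=|\Phi|^2=f_4-z-\nu.
\]
The tensor $\Phi$ is orthogonal to $I$ and $h$, and $0\le z\le1-\nu$. We also use
\[
P_{kl}=\sum_{i,j}T_{ijk}T_{ijl},\qquad
A=\ip P{h^2},\qquad B=\sum_{i,j,k}\lambda_i\lambda_jT_{ijk}^2,\qquad C=\ip Ph,
\]
and
\[
\widetilde T_{ijk}=\Bigl(\lambda_i+\lambda_j+\lambda_k-\frac32a\Bigr)T_{ijk},\qquad
\omega=\frac13|\widetilde T|^2=A+2B-3aC+\frac34tz.
\]

Since $\tr h$ and $|h|$ are constant, $T(I)=T(h)=0$. The identities of Simons and Peng--Terng \cite{Simons,PT}, recorded also in \cite[Section~2]{LXXZ}, take the following form. None of them requires $f_3$ to be constant.
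\begin{gather}
\Delta h=-th,\qquad |T|^2=t,\qquad
\diver v=2C-ta,\qquad \tfrac14\Delta f_4=2A+B-tf_4,\label{eq:simons}\\
|\nabla T|^2=-t(s+3c)+3(A-2B),\qquad
|\nabla T|^2-|U|^2=\tfrac32(p+t^2\nu).\label{eq:PT}
\end{gather}

\begin{lemma}\label{lem:pointwise}
Let $(\widetilde T\cdot T)_{kl}=\sum_{i,j}\widetilde T_{ijk}T_{ijl}$. Then
\begin{align}
U(I)&=-\tfrac t2h,\qquad U(h)=-P+\tfrac12(h^2-ah-cI),\label{eq:Uh}\\
\nabla v&=U(h^2)+\tfrac12\bigl[caI+(f_4-c)h-ah^2\bigr]+\widetilde T\cdot T+\bigl(\tfrac32aI-h\bigr)P,\label{eq:hessian}\\
A-2B&=p+t\nu-\diver(hv).\label{eq:A2B}
\end{align}
Moreover,
\begin{equation}\label{eq:omega-controls}
(\diver v)^2\le\omega,\qquad |T(h^j)|\le K\sqrt\omega\quad(2\le j\le4).
\end{equation}
\end{lemma}

\begin{proof}
Write $h_{ijkl}=\nabla_lT_{ijk}$. The Ricci identity gives
$h_{iikl}-h_{klii}=(\lambda_i-\lambda_k)(c+\lambda_i\lambda_k)\delta_{kl}$ and $h_{iikl}=h_{iilk}$. Hence, for $j\ge0$,
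\[
\sum_i\lambda_i^jh_{iikl}=U(h^j)_{kl}+\frac12\delta_{kl}\sum_i\lambda_i^j(\lambda_i-\lambda_k)(c+\lambda_i\lambda_k).
\]
Differentiating $T(I)=0$, $T(h)=0$ and $T(h^2)=v$ shows that the left side equals
\[
0,\qquad -P_{kl},\qquad \nabla_lv_k-2\sum_{i,r}\lambda_iT_{irk}T_{irl}
\]
for $j=0,1,2$, respectively. This proves \eqref{eq:Uh} and \eqref{eq:hessian}. Contract the case $j=2$ with $h$, and use $\ip{U(h^2)}h=\ip{U(h)}{h^2}$ and $\diver h=0$. We obtain $\diver(hv)=f_4-z-c-A+2B$, which is \eqref{eq:A2B}.

For \eqref{eq:omega-controls}, apply Cauchy--Schwarz to $\ip{\widetilde T}T=\frac32\diver v$. The second assertion follows by induction from $T(h)=0$, $|h^j|\le1$, and
\[
\widetilde T(h^j)=2T(h^{j+1})+\bigl(h-\tfrac32aI\bigr)T(h^j).\qedhere
\]
\end{proof}

The scalar defect and the cubic tensor that we use are
\begin{equation}\label{eq:defs}
e=\frac q2-p=\frac32\nu+\frac98z-f_4,\qquad
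\Theta=h^3-\frac98ah^2-\frac32\nu h+\frac18\nu aI,
\end{equation}
where $q=\nu+z/4\le1/2$. They satisfy $\tr\Theta=0$ and $\ip\Theta h=-e$. By \eqref{eq:omega-controls}, each of $|v|$, $|\nabla f_4|$ and $|\nabla e|$ is at most $K\sqrt\omega$. The errors caused by the variation of $a$ will be measured by
\[
\cV=\fint_M|v|^2,\qquad \cE=\fint_M|v|\sqrt\omega,\qquad\text{so that}\quad \cV\le K\cE.
\]
For functions $F$ and $G$, we write $F\preceq G$ if $\fint_M(F-G)\le K\cE$. We write $F\simeq G$ if both $F\preceq G$ and $G\preceq F$.

\begin{lemma}\label{lem:scalar}
Let $\phi=\phi_0+\phi_1z$, where $\phi_0,\phi_1$ are constants with $|\phi_0|,|\phi_1|\le1$. Then
\begin{equation}\label{eq:weak}
\phi\,a\diver v\simeq0,\qquad 5\phi\omega\simeq\phi(tq-dp)=\phi(2te-3sp).
\end{equation}
If $\phi\ge0$, then $5\phi\omega\preceq\phi e$, and in particular $0\preceq\phi e$. Finally, $e^2\preceq qe/2$.
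\end{lemma}

\begin{proof}
The first relation follows by integration by parts, since $\nabla a=3v$. Next, write
\[
\Delta f_4=5(A+2B)+3(A-2B)-4tf_4.
\]
Substituting \eqref{eq:A2B}, the definition of $\omega$, and $2C=\diver v+ta$, we find
\[
\Delta f_4=5\omega+dp-tq+\tfrac{15}2a\diver v-3\diver(hv).
\]
Now $a\diver v=\diver(av)-3|v|^2$ and $\Delta z=6\diver(av)$. Also $tq-dp=2te-3sp=de-\frac32sq$. Therefore
\begin{equation}\label{eq:e}
-\Delta e+de=5\omega+\tfrac32sq-\tfrac{45}2|v|^2+\diver\bigl(\tfrac34av-3hv\bigr).
\end{equation}
Multiplying by $\phi$ and integrating by parts proves \eqref{eq:weak}. If $\phi\ge0$, we get $5\phi\omega\preceq2t\phi e$, and the second assertion follows from $1/2\le2t\le1$.

Finally, multiply \eqref{eq:e} by $e$, discard $|\nabla e|^2$, and use the pointwise bound $e\le q/2$. Together with \eqref{eq:weak} for $\phi=q$, this gives
\[
de^2\preceq e\bigl(5\omega+\tfrac32sq\bigr)\le\frac q2\bigl(5\omega+\tfrac32sq\bigr)\simeq\frac d2qe.\qedhere
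\]
\end{proof}

\begin{proposition}\label{prop:cubic}
One has
\begin{equation}\label{eq:cubic}
|\Theta|^2\preceq\Bigl(\frac85\nu+\frac{67}{160}z\Bigr)e+\frac1{128}\Bigl(9\nu+\frac{81}{32}z\Bigr)z.
\end{equation}
\end{proposition}

\begin{proof}
The tensor $\Theta$ is trace-free and commutes with $h$. Integrating by parts twice, and using the Ricci identity and the Gauss equation, we have
\begin{equation}\label{eq:weitz}
\fint_M\sum_{i,j,k}\nabla_k\Theta_{ij}\nabla_j\Theta_{ik}
=\fint_M\bigl(|\diver\Theta|^2-(1-t)|\Theta|^2+e^2\bigr).
\end{equation}
Put
\[
\mu_i=\lambda_i-\frac38a,\qquad \Lambda=\frac32\nu+\frac{27}{64}z,\qquad
\theta_{ij}=\mu_i^2+\mu_i\mu_j+\mu_j^2-\Lambda,\qquad \zeta_i=\frac38(\nu-9\lambda_i^2).
\]
Differentiating \eqref{eq:defs} gives
\[
\nabla_k\Theta_{ij}=\theta_{ij}T_{ijk}+\zeta_iv_k\delta_{ij},\qquad (\diver\Theta)_k=(1+\zeta_k)v_k.
\]
The integrand on the left of \eqref{eq:weitz} is thus
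\[
\sum_{i,j,k}\theta_{ij}\theta_{ik}T_{ijk}^2+2\sum_{i,k}v_k\zeta_i\theta_{ik}T_{iik}+\sum_k\zeta_k^2v_k^2.
\]
The product $\zeta_i\theta_{ik}$ is a polynomial of degree four in $\lambda_i$ with bounded coefficients. By \eqref{eq:omega-controls}, the last two sums are $O(|v|\sqrt\omega)$, and so is $|\diver\Theta|^2$.

For the first sum we use an algebraic identity from \cite[Section~2]{GTYZ}, which is checked by expansion. With $\sigma=\mu_i+\mu_j+\mu_k$,
\[
\frac13(\theta_{ij}\theta_{ik}+\theta_{jk}\theta_{ji}+\theta_{ki}\theta_{kj})
=\frac14(\mu_i^2+\mu_j^2+\mu_k^2-2\Lambda)^2+\frac{\sigma^4}{12}-\frac\Lambda3\sigma^2.
\]
Hence the first sum is at least
\[
-\frac\Lambda3\sum_{i,j,k}\sigma^2T_{ijk}^2=-\Lambda\Bigl(\omega+\frac38a\diver v+\frac3{64}tz\Bigr).
\]
Since $t\le1/2$, equation \eqref{eq:weitz} and Lemma~\ref{lem:scalar} yield
\[
|\Theta|^2\preceq2e^2+2\Lambda\omega+\frac3{64}\Lambda z\preceq\Bigl(q+\frac25\Lambda\Bigr)e+\frac3{64}\Lambda z.
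\]
This is \eqref{eq:cubic}.
\end{proof}

\section{The fourth-order estimate}\label{sec:fourth}

For symmetric two-tensors $X,Y$, let
\[
(X\odot Y)_{ijkl}=X_{ij}Y_{kl}+X_{ik}Y_{jl}+X_{il}Y_{jk}+X_{jk}Y_{il}+X_{jl}Y_{ik}+X_{kl}Y_{ij}.
\]
If $X,Y,Z$ commute and $Q$ is a completely symmetric four-tensor, then
\begin{equation}\label{eq:odot}
(X\odot Y)(Z)=\ip XZY+\ip YZX+4XYZ,\qquad \ip Q{X\odot Y}=6\ip{Q(X)}Y.
\end{equation}
With $\tau=\tr Q(I)$, the trace-free part of $Q$ and its norm are given by
\begin{align}
Q_0&=Q-\frac{I\odot Q(I)}{n+4}+\frac{\tau\,I\odot I}{2(n+2)(n+4)},\label{eq:proj}\\
|Q_0|^2&=|Q|^2-\frac{6|Q(I)|^2}{n+4}+\frac{3\tau^2}{(n+2)(n+4)}.\label{eq:projnorm}
\end{align}
Set
\[
W=\Phi-\frac a8h,\qquad E=U_0-t(h\odot W)_0,\qquad
\cN=s+\fint_M\bigl(z+\omega+|\Theta|^2+|E|^2\bigr).
\]
We shall use the relations
\begin{equation}\label{eq:W}
\tr W=0,\qquad\ip hW=-\frac a8,\qquad|W|^2=p+\frac z{64},\qquad hW=\Theta+\frac\nu2h-\frac{\nu a}8I.
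\end{equation}

\begin{proposition}\label{prop:fourth}
One has $\cN\le K\cV$.
\end{proposition}

\begin{proof}
Let $m=n/(n+4)$, so that $m(1+4\nu)=1$. We expand
\begin{equation}\label{eq:expand}
\frac{|E|^2}{24t^2}=\frac{|U_0|^2}{24t^2}-\frac{\ip{U_0(h)}W}{2t}+\frac{|(h\odot W)_0|^2}{24}
\end{equation}
and evaluate the three terms in turn.

By \eqref{eq:PT}, \eqref{eq:Uh}, \eqref{eq:A2B} and \eqref{eq:projnorm},
\[
|U_0|^2=-ts+\frac32p+6t^2m\nu^2-3\diver(hv).
\]

Next, \eqref{eq:Uh} and \eqref{eq:proj} give $U_0(h)=-P+t\nu I+\frac12\Phi+2tm\nu(\Phi+ah)$. We have $aC\simeq tz/2$ by Lemma~\ref{lem:scalar}. Writing $2A=(A+2B)+(A-2B)$, we get
\[
\ip P\Phi=A-aC-t\nu\simeq\tfrac12(\omega+p-tq).
\]
Consequently,
\[
\frac{\ip{U_0(h)}W}{2t}\simeq\frac q4-\frac\omega{4t}+\frac z{32}+m\nu\Bigl(p-\frac z8\Bigr).
\]

Finally, \eqref{eq:odot}, \eqref{eq:projnorm} and \eqref{eq:W} give
\begin{align*}
\frac{|(h\odot W)_0|^2}{24}
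&=\frac{|W|^2}4+m|hW|^2+\Bigl(\frac14+\frac2{(n+2)(n+4)}\Bigr)\ip hW^2\\
&=\frac p4+\frac{(n+4)z}{128(n+2)}+m\Bigl(|\Theta|^2-\nu e+\frac{\nu^2}4\Bigr).
\end{align*}

Insert these expressions in \eqref{eq:expand}. The terms containing $m\nu$ cancel, because $p+e-z/8=\nu/2$. Using $q=2(p+e)$ and $5\omega\simeq2te-3sp$, we obtain
\begin{equation}\label{eq:master}
\frac{|E|^2}{24t^2}\simeq-\frac s{24t}+\frac{s(1-2t/5)}{16t^2}\,p-\frac25e-\frac{3n+4}{128(n+2)}z+m|\Theta|^2.
\end{equation}

By \eqref{eq:weak}, $p\le dp\preceq tq\le t/2$. The first two terms on the right of \eqref{eq:master} therefore satisfy
\[
-\frac s{24t}+\frac{s(1-2t/5)}{16t^2}\,p\preceq-\frac s{96t}\le-\frac s{48}.
\]
In \eqref{eq:cubic}, split $\frac{67}{160}ze=\frac{63}{160}ze+\frac1{40}ze$. For the first part use $ze\preceq e$, which is Lemma~\ref{lem:scalar} with $\phi=1-z$. For the second use $ze\le zq/2$. Since $z\le1-\nu$, it follows that
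\begin{align*}
m|\Theta|^2
&\preceq m\Bigl(\frac85\nu+\frac{63}{160}\Bigr)e+\frac m{128}\Bigl(\frac{53}5\nu+\frac{469}{160}z\Bigr)z\\
&\le\Bigl(\frac25-\frac m{160}\Bigr)e+\frac m{128}\Bigl(\frac{47}{16}+\frac{31}4\nu\Bigr)z.
\end{align*}
Moreover,
\[
m\Bigl(\frac{47}{16}+\frac{31}4\nu\Bigr)=\frac{47}{16}-\frac4{n+4}\le\frac{3n+4}{n+2}-\frac1{16}.
\]
Thus \eqref{eq:master} implies
\[
\frac{|E|^2}{24t^2}+\frac s{48}+\frac m{160}e+\frac z{2048}\preceq0.
\]
Here $m\ge3/7$. We also know that $0\le5\omega\preceq e$, and that $|\Theta|^2\preceq e+z$ by \eqref{eq:cubic} and Lemma~\ref{lem:scalar}. Hence $\cN\le K\cE\le K\sqrt{\cV\cN}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}]
Let $\bar a=\fint_Ma$. By \eqref{eq:omega-controls},
\[
3\cV=-\fint_M(a-\bar a)\diver v\le\Bigl(\cN\fint_M(a-\bar a)^2\Bigr)^{1/2}.
\]
Together with Proposition~\ref{prop:fourth}, this gives
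\[
s+\fint_Mz\le\cN\le K\min\Bigl\{\cV,\ \fint_M(a-\bar a)^2\Bigr\}.
\]
In the original metric, $s=(2n-S)/S$, $z=f_3^2/S^3$ and $9|v|^2=|\nabla f_3|^2/S^4$. Multiplying by $S^3$ proves the theorem.
\end{proof}

\section{The reverse estimate}\label{sec:gradient}

We now bound $\cV$ by a small multiple of $\cN$. Put
\[
D=s+|a|+\sqrt\omega+|\Theta|+|E|,\qquad\text{so that}\qquad\fint_MD^2\le K\cN.
\]
For $0<\eta<1$, let
\[
\cG=\{f_4\le2\eta^4\},\qquad\cH=\{f_4\ge\eta^4\}.
\]

\begin{lemma}\label{lem:hessian}
At every point of $\cG$,
\[
|\nabla v+eh|\le K\sqrt\eta\,D,\qquad|\nabla C|\le K\sqrt\eta\,D.
\]
\end{lemma}

\begin{proof}
Let $\Psi=h^2-\frac32\nu I$. Then $|\Psi|^2\le f_4$, and $h\Psi=O(D)$ by \eqref{eq:defs}. From \eqref{eq:Uh}, \eqref{eq:proj} and the definition of $E$,
\[
U=E+t\,h\odot W-\frac t{n+4}\,I\odot\Bigl(4hW+\frac12h\Bigr)+\frac{2t\ip hW}{(n+2)(n+4)}\,I\odot I.
\]
By \eqref{eq:W}, we have $W=h^2-\nu I+O(D)$ and $hW=\frac\nu2h+O(D)$. Note that $|X\odot Y|\le6|X||Y|$, $|I|=\sqrt n$ and $t=\frac12+O(D)$. Since $(2\nu+\frac12)/(n+4)=\nu/2$, we conclude that
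\begin{equation}\label{eq:Umodel}
U=\tfrac12h\odot\Psi+O(D).
\end{equation}
By \eqref{eq:odot}, $U(h)=\frac12\Psi+O(D)$. Comparing with \eqref{eq:Uh} and using $c=\frac12\nu(1+s)$, we get
\begin{equation}\label{eq:Pmodel}
P=\frac\nu2I+O(D).
\end{equation}

On $\cG$, each of $\|h\|$, $|h^2|$, $|\Psi|$, $|a|$ and $\sqrt\nu$ is at most $K\eta$. Since $s\ge0$, \eqref{eq:PT} gives
\[
|\nabla T|^2\le3(A-2B)\le9t\|h\|^2\le K\eta^2.
\]
As $P_{kl}=-\sum_i\lambda_ih_{iikl}$, also $|P|\le K\eta$. For every symmetric two-tensor $X$, we have $|T(X)|^2\le\|P\||X|^2$. Therefore
\begin{equation}\label{eq:Tsmall}
|T(X)|\le K\sqrt\eta\,|X|,\qquad|\widetilde T\cdot T|\le K\sqrt\eta\,|\widetilde T|.
\end{equation}

We can now evaluate the terms in \eqref{eq:hessian}. By \eqref{eq:odot}, \eqref{eq:Umodel} and \eqref{eq:Pmodel},
\begin{align*}
U(h^2)&=\tfrac12\bigl(f_4-\tfrac32\nu\bigr)h+O(\eta D),\\
\tfrac12\bigl[caI+(f_4-c)h-ah^2\bigr]&=\tfrac12\bigl(f_4-\tfrac12\nu\bigr)h+O(\eta D),\\
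\bigl(\tfrac32aI-h\bigr)P&=-\tfrac12\nu h+O(\eta D).
\end{align*}
The coefficients of $h$ add up to $f_4-\frac32\nu=-e+\frac98z$, and $z=O(\eta D)$. With \eqref{eq:Tsmall}, this proves the first estimate.

For the second, differentiate $C=\ip Ph$. Using $T(I)=0$ and the constancy of $|T|^2$, we find
\[
\nabla_lC=T\Bigl(P-\frac\nu2I\Bigr)_l+\frac23\ip{\widetilde T}{\nabla_lT}.
\]
The claim follows from \eqref{eq:Pmodel}, \eqref{eq:Tsmall} and $|\nabla T|\le K\eta$.
\end{proof}

\begin{proposition}\label{prop:reverse}
Suppose that $t\ge3/8$, that $n\ge3\eta^{-4}$, and that $|v|\le\varepsilon\le1$ on $M$. Then
\[
\cV\le K\bigl(\sqrt\eta+\varepsilon\eta^{-12}\bigr)\cN.
\]
\end{proposition}

\begin{proof}
On $\cH$, we have $\frac98z+|e|\ge f_4-\frac32\nu\ge\eta^4/2$. Since $z\le|a|$ and $|e|\le|\Theta|$, it follows that $D\ge\eta^4/5$ there. Hence
\begin{equation}\label{eq:rare}
\fint_M\mathbf1_{\cH}\le K\eta^{-8}\cN.
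\end{equation}
Choose a cutoff $\chi$, a smooth function of $f_4$ with values in $[0,1]$, such that $\chi=1$ outside $\cH$, $\chi=0$ outside $\cG$, and
\[
|\nabla\chi|\le K\eta^{-4}|\nabla f_4|\,\mathbf1_{\cG\cap\cH}.
\]

Since $v$ is a gradient and $\diver v=2C-ta$, Bochner's formula reads
\[
\tfrac12\Delta|v|^2=|\nabla v|^2+2\ip v{\nabla C}-3t|v|^2+\Ric(v,v).
\]
We have $\Ric\le(1-t)I$ and $4t-1\ge1/2$. Multiplying by $\chi$ and integrating therefore gives
\begin{equation}\label{eq:bochner}
\frac12\fint_M\chi|v|^2\le\fint_M\bigl(\chi|\nabla v|^2+2\chi|v||\nabla C|+|\nabla\chi||v||\nabla v|\bigr).
\end{equation}

By Lemma~\ref{lem:hessian} and $|v|\le KD$, the middle term contributes at most $K\sqrt\eta\,\cN$. By \eqref{eq:PT} and \eqref{eq:hessian}, $|\nabla v|\le K$ everywhere on $M$. Thus \eqref{eq:rare} shows that the last term contributes at most $K\varepsilon\eta^{-12}\cN$.

For the first term, Lemma~\ref{lem:hessian} gives $|\nabla v|\le KD$ on $\cG$, and then
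\[
|\nabla v|^2=-e\ip h{\nabla v}+O(\sqrt\eta\,D^2)=-e\diver(hv)+O(\sqrt\eta\,D^2).
\]
On $\cG$ we have $|e|\le K\eta^4$, so that $|\nabla(\chi e)|\le K\sqrt\omega$. Also $|hv|\le K\eta\sqrt\omega$ there. Integration by parts yields
\[
\fint_M\chi|\nabla v|^2\le\fint_M\ip{hv}{\nabla(\chi e)}+K\sqrt\eta\,\cN\le K\sqrt\eta\,\cN.
\]

Finally, $\fint_M(1-\chi)|v|^2\le K\varepsilon^2\eta^{-8}\cN$ by \eqref{eq:rare}. Adding this to \eqref{eq:bochner} proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:completion}

\begin{proof}
Cartan's minimal hypersurfaces have $S=2n$ and $f_3=0$. We must show that they are the only hypersurfaces satisfying the hypotheses with $n<S\le2n$. For $n=3$ this is Chang's theorem \cite{Chang}, so let $n\ge4$.

In the rescaled metric, $|\nabla^2a|=3|\nabla v|\le K$. Taylor's formula along geodesics then gives
\[
|\nabla a|^2\le K(\max a-\min a).
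\]
Either hypothesis therefore implies $|v|\le\varepsilon$, where $\varepsilon$ tends to zero with $\varepsilon_0$, uniformly in $n$. By Proposition~\ref{prop:fourth},
\begin{equation}\label{eq:small}
s\le\cN\le K\cV\le K\varepsilon^2.
\end{equation}
In particular, we may assume that $t\ge3/8$.

We first treat high dimensions. If $n\ge3\eta^{-4}$, Propositions~\ref{prop:fourth} and~\ref{prop:reverse} give
\[
\cN\le K_1\bigl(\sqrt\eta+\varepsilon\eta^{-12}\bigr)\cN
\]
with an absolute constant $K_1$. Fix $\eta$ with $K_1\sqrt\eta\le1/3$, and then take $\varepsilon$ so small that $K_1\varepsilon\eta^{-12}\le1/3$. It follows that $\cN=0$, so $s$, $a$ and $\Theta$ vanish. In the original metric this means
\begin{equation}\label{eq:cartan}
S=2n,\qquad f_3=0,\qquad h^3=3h.
\end{equation}
The principal curvatures are then $-\sqrt3,0,\sqrt3$. The conditions $\tr h=0$ and $S=2n$ force each of them to have multiplicity $n/3$. By Cartan's classification \cite{Cartan}, a hypersurface satisfying \eqref{eq:cartan} is locally congruent to a Cartan minimal hypersurface, and $n\in\{3,6,12,24\}$. This proves the theorem for $n\ge3\eta^{-4}$.

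It remains to find a suitable $\varepsilon$ for each of the finitely many $n$ with $4\le n<3\eta^{-4}$. Suppose that there is none for some such $n$. Then there is a sequence $M_j\to\Sph^{n+1}(1)$ with $n<S_j\le2n$ and $\max|v|\to0$, no member of which is locally congruent to a Cartan hypersurface. By \eqref{eq:small}, $\cN\to0$ along this sequence, and in particular $S_j\to2n$.

The second fundamental forms of the $M_j$ are uniformly bounded, and hence so are the volumes of their unit balls. By Fubini's theorem, there are points $x_j\in M_j$ such that
\[
\int_{B(x_j,1)}\bigl(z+|\Theta|^2\bigr)\longrightarrow0.
\]
The $M_j$ are locally minimal graphs over discs of a fixed radius, with uniform estimates of all orders. A subsequence of $(M_j,x_j)$ therefore converges smoothly, in the pointed sense, to a complete connected minimal immersion $M_\infty$. This limit satisfies \eqref{eq:cartan} on a ball, and hence everywhere by real analyticity. Thus $n\in\{6,12,24\}$ and $M_\infty$ covers a Cartan minimal hypersurface $N$. In these dimensions $N$ is one of the simply connected flag manifolds
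\[
SU(3)/T^2,\qquad Sp(3)/Sp(1)^3,\qquad F_4/Spin(8).
\]
Hence $M_\infty=N$ is compact. For large $j$, the connected hypersurface $M_j$ is then the normal graph over $N$ of a function $u_j$, and $u_j\to0$ smoothly.

By the implicit function theorem, after small rotations we may assume that $u_j$ is $L^2$-orthogonal to the normal components of all Killing fields of the sphere. By assumption, $u_j\ne0$. Elliptic estimates show that a subsequence of $u_j/\|u_j\|_{L^2}$ converges to a nonzero Jacobi field on $N$ which is orthogonal to these normal components. However, Solomon proved that every Jacobi field on a Cartan minimal hypersurface is the normal component of a Killing field of the sphere \cite{Solomon}. This contradiction completes the proof.
\end{proof}

\end{document}
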